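\documentclass[preprint,aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\begin{document}
\title{Exact asymptotics of the transverse spin correlation function\\
in the random-exchange $s=1/2$ $XX$ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the leading asymptotic form, amplitude included, of the
disorder-averaged transverse correlation function of the spin-1/2 $XX$
chain at $T=0$. For Gaussian exchange of mean $1$ and any standard
deviation $\sigma>0$ it is $(-1)^r e^{-r/\xi}c_{o,e}/(12r^2)$, with
$1/\xi=-\ln{\rm erf}(1/\sigma\sqrt2)$. The amplitudes for odd and even $r$
are $c_o=A_+^2+A_-^2$ and $c_e=2A_+A_-$, where $A_\pm$ are averages of the
local transverse moment of an unpaired spin. For couplings of one sign the
same form holds without the exponential. More generally, $r^2$ times the
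distribution of the correlation converges, away from zero, to a
multiplicative convolution of local-moment distributions. The proof uses
no renormalization-group assumption. For the $XXZ$ chain we obtain an
exponential upper bound at every $\sigma>0$.
\end{abstract}
\maketitle

Averages in a disordered quantum chain can be controlled by very rare
configurations, and their decay laws are then hard to read from finite
samples. A standard example is the $s=1/2$ chain
\begin{equation}
H=J\sum_i\left[\lambda_i(S_i^xS_{i+1}^x+S_i^yS_{i+1}^y)
+\Delta S_i^zS_{i+1}^z\right],\qquad J>0,
\label{H}
\end{equation}
with independent Gaussian $\lambda_i$ of mean $1$ and variance $\sigma^2$.
R\"oder, Stolze, Silver, and M\"uller~\cite{RSSM} found numerically that
the mean transverse correlation crosses over from algebraic to exponential
decay near $\sigma=0.5$. They left open whether the true threshold lies
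there or at $\sigma=0$, with preliminary data favoring the latter.

The real-space renormalization group (RSRG) predicts instead an $r^{-2}$
law, carried by rare singlets between distant spins~\cite{F94}. Henelius
and Girvin~\cite{HG} confirmed this law numerically for positive couplings
and attributed the exponential decay to the ferromagnetic bonds in
(\ref{H}). Later work related the singlets to surviving random
walks~\cite{IJR} and examined the crossover from the pure
chain~\cite{LRSH}. Hoyos {\em et al.}~\cite{HVLM} proposed the sharper
form $(-1)^rc_{o,e}/(12r^2)$, with amplitudes that depend on the parity of
$r$, and Getelina and Hoyos~\cite{GH} fitted these amplitudes. In the
longitudinal channel a sum rule suggests their values. In the transverse
channel there is no such rule, and we know of neither a formula for the
amplitudes nor a proof that they exist.

Here we supply both. For (\ref{H}) at $\Delta=0$ and every $\sigma>0$ we
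prove
\begin{equation}
\E\langle S_0^xS_r^x\rangle=(-1)^r e^{-r/\xi}\,
\frac{c_{o,e}+o(1)}{12\,r^2},\qquad
\frac1\xi=-\ln{\rm erf}\frac{1}{\sigma\sqrt2},
\label{main}
\end{equation}
where $\E$ is the disorder average and
\begin{equation}
c_o=A_+^2+A_-^2,\qquad c_e=2A_+A_-,\qquad 0<A_\pm<\infty .
\label{amp}
\end{equation}
This follows from a theorem on positive couplings, which we state first.

Let $X_i,Y_i$ be Pauli matrices and let $C_r=\langle X_0X_r\rangle$ in the
ground state of $-\sum_it_i(X_iX_{i+1}+Y_iY_{i+1})$, taken as the limit of
open chains of even length. The $t_i>0$ are independent, with law $\nu$
for $0\le i<r$ and law $\nu'$ otherwise. Under both laws $\ln t$ has finite
moments of all orders, and its variances $v,v'$ are positive. The usual
random chain has $\nu=\nu'$.

For any sequence of couplings, define the {\em local moment} $M$ as the
limit for $n\to\infty$ of $\langle X_0\rangle$ in the chain $|i|<n$ with
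boundary terms $-t_{-n}X_{1-n}-t_{n-1}X_{n-1}$. The limit always exists,
as shown below.

An {\em arm} is a sequence of independent couplings $t_0,t_1,\dots$ with a
common law, listed outward from a site. Its potential is
\begin{equation}
s_y=2\sum_{i<y}(-1)^i\ln t_i .
\label{pot}
\end{equation}
We generate an arm from a standard Brownian motion $V$ by Skorokhod's
embedding. At step $j$, draw an unordered pair $\{t_{2j},t_{2j+1}\}$, wait
until $V$ has moved by $2|\ln(t_{2j}/t_{2j+1})|$, and order the pair so
that $s_{2j+2}=V(\tau_{j+1})$, where $\tau_{j+1}$ is the time reached. The
durations of the steps are independent, with finite moments and mean $8v$
(or $8v'$).

Let $Q_\beta^\pm$ be the law of the arm when $\pm V$ is conditioned never
to reach $-\beta$, so that $\beta\pm V$ is a three-dimensional Bessel
process~\cite{RY}. As $\beta\to\infty$ the measures $\beta Q_\beta^\pm$
increase to $\sigma$-finite measures $\mu^\pm$. For two arms that leave
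site $0$ in opposite directions, put
\begin{equation}
\Q_\pm=\frac{1}{4v}\,\mu_\nu^\pm\otimes\mu_{\nu'}^\pm,\qquad
A_\pm=\int M\,d\Q_\pm .
\label{A}
\end{equation}
Under $\Q_+$ the chain has an unpaired spin on the odd sublattice, and
under $\Q_-$ it has one on the even sublattice.

{\em Theorem.} Let $\Phi$ be continuous on $[0,1]$, with
$|\Phi(c)|\le{\rm const}\cdot c^q$ for some $q>0$. As $r\to\infty$ through
values of one parity,
\begin{equation}
r^2\,\E\,\Phi(C_r)\longrightarrow\frac13\sum_{\epsilon=\pm}
\iint\Phi(MM')\,d\Q_\epsilon\,d\Q_{\epsilon'} .
\label{thm}
\end{equation}
Here $\epsilon'=\epsilon$ for odd $r$, $\epsilon'=-\epsilon$ for even $r$,
and $M,M'$ are the local moments of the two integration variables. The
limit is finite and $0<A_\pm<\infty$. In particular,
$r^2\E C_r\to c_{o,e}/3$ with the amplitudes (\ref{amp}).

The proof has three parts. We show that $C_r$ factorizes when the potential
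has a deep minimum at one site and a high maximum at the other, that all
other configurations are negligible, and that the weight of the first kind
can be computed exactly.

We start with fixed couplings. The operators $X_jX_{j+1}$ for even $j$ and
$Y_jY_{j+1}$ for odd $j$ can be written as $i\gamma_j\gamma_{j+1}$ with
Majorana operators $\gamma_j$. The remaining bond operators form a second
such family, which commutes with the first~\cite{LSM}. For a set $A$ of
even size, let $[A]$ be the expectation of the ordered product
$\gamma_A=i^{|A|/2}\prod_{x\in A}\gamma_x$ in the ground state of
$-\sum_jt_j\,i\gamma_j\gamma_{j+1}$. Write $D(a,b)$ for $[A]$ when $A$ is
the block $a\le x\le b$. Then
\begin{equation}
C_r=D(0,r)D(1,r-1)\quad(r\mbox{ odd}),\qquad
C_r=D(0,r-1)D(1,r)\quad(r\mbox{ even}).
\label{DD}
\end{equation}
Each $D(a,b)$ is a spin correlation of a transverse-field Ising chain. The
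bonds $j\equiv a\pmod2$ are its exchange couplings and the other bonds are
its fields. By Griffiths' inequalities~\cite{Gr}, $D$ is positive,
nondecreasing in the couplings, and nonincreasing in the fields.

Choose weights $w_x>0$ with $t_x^2w_xw_{x+1}=1$. They are unique up to
reciprocal factors on the two sublattices. One choice is
$w_x=\exp[(-1)^xs_x]$, with $s$ given by (\ref{pot}) along each arm of
site $0$. Call the sites of one sublattice {\em masses} and the others
{\em springs}. On a finite chain define, from masses to springs,
\[
(B\phi)_y=t_y\phi_{y+1}-t_{y-1}\phi_{y-1},\qquad L=B^TB,\qquad U=BL^{-1/2},
\]
with $U=0$ on $\ker L$. For $\phi_x=\sqrt{w_x}f_x$, and $f=0$ beyond the
ends,
\begin{equation}
\langle\phi,L\phi\rangle=\sum_y(f_{y+1}-f_{y-1})^2/w_y .
\label{form}
\end{equation}
On a chain of even length $U$ is orthogonal, and Wick's theorem gives
$|[A]|=|\det U_A|$. Here and below a subscript denotes the submatrix with
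indices in the set. If $A$ has unequal numbers of masses and springs, then
$[A]=0$. Complementary minors of $U$ agree up to sign.

We need one fact about limits. The matrix $U$ is a block of
${\rm sgn}\,\mathcal H$, where $\mathcal H=\bigl(\begin{smallmatrix}0&B^T\\
B&0\end{smallmatrix}\bigr)$. Let finite chains converge termwise to an
infinite chain with $\sum w_x=\infty$ in each infinite direction. The
limiting Jacobi matrix is essentially self-adjoint, because its zero-energy
solutions are $\sqrt w$ on either sublattice. Strong resolvent
convergence~\cite{RS} then gives
\begin{equation}
({\rm sgn}\,\mathcal H)\phi\ \mbox{ converges in norm for every $\phi$
orthogonal to the limiting kernel.}
\label{src}
\end{equation}
For our random couplings that kernel is almost surely trivial, so $C_r$ is
well defined.

Now cut a finite chain at one bond. List the weights of the left and right
{\em half-chains}, outward from the cut, as $g=(g_1,g_2,\dots)$ and
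$h=(h_1,h_2,\dots)$. Let $h$ have even length, let $R$ be its set of sites,
and take $g_1$ to be a mass. Define
\[
Z(g,h)=|\det U_R|,\qquad
F_g(\omega)=\omega g_1+\cfrac{1}{\omega g_2+\cfrac{1}{\omega g_3+\cdots}} .
\]
Let $\Sigma_1g$ and $\Sigma_2g$ be the sums of the terms of odd and even
index, and let $g^l$ be the truncation to $l$ terms. The odd truncations of
$F_g$ increase with $l$, the even ones decrease, and $F_g$ lies between
them. If $g$ also has even length, then $Z(g,h)=Z(h,g)$ by complementary
minors.

{\em Lemma 1.} $Z(g,h)$ does not decrease when $F_g$ increases pointwise.
Moreover,
\begin{equation}
\left(\frac{g_1}{g_1+\Sigma_2h}\right)^{1/2}\le Z(g,h)\le
\left(\frac{\Sigma_1h}{\Sigma_2g}\right)^{1/2}
+\left(\frac{\Sigma_1g}{\Sigma_2h}\right)^{1/2},
\label{gain}
\end{equation}
where the upper bound requires $g$ to have even length.

{\em Proof.} We have $B^TU=L^{1/2}$ and $L_R=B_R^TB_R$, and the rows of
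$B^T$ in $R$ involve only sites of $R$. Hence
\begin{equation}
Z=\det(L^{1/2})_R\big/\det(L_R)^{1/2}.
\label{ratio}
\end{equation}
(Chelkak, Hongler, and Mahfouf~\cite{CHM} use a closely related determinant
for the layered Ising model.) Minimize $\langle\phi,(L+\omega^2)\phi\rangle$
subject to $f=1$ at the mass $g_1$. Eliminating the masses one at a time
gives the minimum $\omega F_g+\omega/F_h$. The restriction $\phi_\omega$ of
the minimizer to $R$ depends only on $h$, and
\[
[(L+\omega^2)^{-1}]_R=(L_R+\omega^2)^{-1}
+\frac{\phi_\omega\phi_\omega^T}{\omega F_g+\omega/F_h}.
\]
Insert this in
$L^{1/2}=\frac2\pi\int_0^\infty[1-\omega^2(L+\omega^2)^{-1}]\,d\omega$ and
put $\chi_\omega=L_R^{-1/4}\phi_\omega$. Then
\begin{equation}
Z=\det(1-K),\qquad K=\frac2\pi\int_0^\infty
\frac{\omega\,\chi_\omega\chi_\omega^T}{F_g+1/F_h}\,d\omega,\qquad
0\le K\le1 ,
\label{K}
\end{equation}
which proves the monotonicity.

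For the lower bound, replace $g$ by $g^1$. If $g$ has odd length, $U$
becomes orthogonal when the normalized zero mode $\sqrt w$ is added as a
row. For $g^1$ the minor complementary to $U_R$ is a single entry of that
row, namely the left side of (\ref{gain}).

For the upper bound, induction gives
$F_g\le\omega\Sigma_1g+1/(\omega\Sigma_2g)$, since
$x\mapsto1/(\omega g_2+1/x)$ has slope at most $1$. By monotonicity and
symmetry we may replace $g$ by $(\Sigma_1g,\Sigma_2g)$ and $h$ by
$(\Sigma_1h,\Sigma_2h)$. The resulting four-site chain, with couplings
$t_1,t_2,t_3$, has $Z=(t_1+t_3)/[(t_1+t_3)^2+t_2^2]^{1/2}\le(t_1+t_3)/t_2$.
This is the stated bound. $\square$

For infinite half-chains, $Z(g^{2l},h^{2l'})$ therefore decreases in $l$
and $l'$ to a limit $Z_\infty(g,h)$. The boundary terms in the definition
of $M$ act as $XX$ bonds to frozen spins at $\pm n$. The factorization
behind (\ref{DD}) thus shows that $M$ is the product of $Z_\infty$ for the
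two cuts $(-1,0)$ and $(0,1)$. By (\ref{gain}), $M>0$ whenever the weights
on one sublattice are summable.

{\em Lemma 2.} Let $g_{(n)},h_{(n)}$ converge termwise to infinite
half-chains $g,h$ whose total sums diverge. Suppose that $h_{(n)}$ has even
length and $\Sigma_2h_{(n)}\to\Sigma_2h<\infty$. Then
$Z(g_{(n)},h_{(n)})\to Z_\infty(g,h)$, whatever the parity of the length of
$g_{(n)}$.

{\em Proof.} On $0\le K\le1$ the function $\det(1-K)$ is $1$-Lipschitz in
trace norm. So for finite half-chains
\begin{equation}
|Z(g,h)-Z(\tilde g,h)|\le\frac2\pi\int_0^\infty\|\chi_\omega\|^2
\left|\frac{\omega}{F_g}-\frac{\omega}{F_{\tilde g}}\right|d\omega .
\label{lip}
\end{equation}
Let $\varepsilon_k^2$ be the eigenvalues of $L_R$, and let $\sqrt{\kappa_k}$
be the components of $\phi_0$ in its eigenbasis. Then $\chi_\omega$ has
components $\sqrt{\kappa_k}\,\varepsilon_k^{3/2}/(\varepsilon_k^2+\omega^2)$,
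and
\[
\sum_k\kappa_k=\Sigma_2h,\qquad
\sum_k\frac{\kappa_k\varepsilon_k^2}{\varepsilon_k^2+\omega^2}
=\frac1{\omega F_h}.
\]
Integration and the Cauchy--Schwarz inequality give
\[
\int_0^\infty\|\chi_\omega\|^2d\omega=\frac\pi4\Sigma_2h,\qquad
\int_0^\delta\|\chi_\omega\|^2d\omega\le
\left[2\Sigma_2h\left(\Sigma_2h-\frac1{\delta F_h(\delta)}\right)\right]^{1/2}.
\]
We have $F_h\le F_{h^{2l}}$, and $1/(\delta F_{h^{2l}})\to\Sigma_2h^{2l}$ as
$\delta\to0$. For $h=h_{(n)}$ the second integral therefore tends to $0$
with $\delta$, uniformly in $n$.

Also $\omega/F_g\le1/g_1$. Since $\sum g_j=\infty$, the continued fraction
converges by the Seidel--Stern theorem~\cite{Wall}. By Dini's theorem the
truncations of $\omega/F_g$ converge uniformly on $[\delta,\infty]$. Thus
(\ref{lip}) gives $Z(g_{(n)},h_{(n)})-Z(g^{2l},h_{(n)})\to0$ when
$n\to\infty$ and then $l\to\infty$. For fixed $l$, exchange the two
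half-chains. Dominated convergence in (\ref{lip}) gives
$Z(g^{2l},h_{(n)})-Z(g^{2l},h^{2n})\to0$, and the lemma follows. $\square$

Return to a block $[a,b]$. Take even half-chains on both sides of the cuts
$(a-1,a)$ and $(b,b+1)$, with the two inner ones disjoint and contained in
the block. Each half-chain ends at an Ising field. Setting these fields to
zero raises $D$ and decouples the pieces, so
\begin{equation}
D(a,b)\le Z_aZ_b .
\label{upper}
\end{equation}
Here $Z_a,Z_b$ are the values of $Z$ at the two cuts. In the same way
$D\le Z_a$ for any inner half-chain contained in the block. The next lemma
shows when (\ref{upper}) is sharp.

{\em Lemma 3.} Consider configurations indexed by $r\to\infty$, and put
$\Gamma=s_r$. Suppose that the couplings seen from $0$ and from $r$
converge termwise, to sequences with local moments $M$ and $M'$. Suppose
also that there are $x_-,x_+$ with $-x_-\to\infty$ and $x_+-r\to\infty$
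such that
\begin{itemize}
\item[(i)] $s_x-\Gamma\to\infty$ at $x=x_-,x_-+1$, and $s_x\to-\infty$ at
$x=x_+-1,x_+$;
\item[(ii)] the sums of $e^{-s_x}$ over $x_-\le x\le r$, $|x|>l$, and of
$e^{s_x-\Gamma}$ over $0\le x\le x_+$, $|x-r|>l$, tend to $0$ when
$r\to\infty$ and then $l\to\infty$.
\end{itemize}
Then $C_r\to MM'$. The same holds with $s$ replaced by $-s$.

{\em Proof.} By (\ref{upper}), the upper limit of each factor in (\ref{DD})
is at most the product of its two values of $Z_\infty$. We prove the
matching lower bounds. Removing exchange couplings lowers $D$, so we may
keep only an odd number of sites on each side of the block. Relabel the
sites of this chain $1,\dots,2N$ and take the odd ones as masses. Then $a$
is even and $b$ is odd. The entry of $-B^{-1}$ for a mass $x$ and a spring
$y$ is $\sqrt{w_xw_y}$ if $x<y$, and $0$ otherwise.

{\em The block that starts at site $0$.} Here the masses are $e^{-s}$ and
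the springs are $e^s$. Keep $2l-1$ sites on each side, with $l$ fixed. Then
$D$ is the minor of $U$ on these outer sites. Let $\psi$ and $\psi'$ be the
unit vectors proportional to $\sqrt w$ on the masses and on the springs. By
(ii), $\psi$ converges in norm near the left end and $\psi'$ near the right
end. Hence $-B^{-1}$, normalized, approaches $\psi\psi'^T$ in
Hilbert--Schmidt norm, and $U\psi+\psi'\to0$.

By (\ref{src}), ${\rm sgn}\,\mathcal H$ converges in norm on vectors
localized at either end and orthogonal to $\psi,\psi'$. Its entries between
the two ends therefore come only from $-\psi'\psi^T$, up to $o(1)$. Thus
\[
D\to\left|\det\begin{pmatrix}U_-&0\\-\psi'\psi^T&U_+\end{pmatrix}\right|
=\left|\det\begin{pmatrix}U_-\\ \psi^T\end{pmatrix}\right|
\left|\det\begin{pmatrix}\psi'&U_+\end{pmatrix}\right| ,
\]
where $U_\mp$ are the limiting submatrices on the two outer pieces, and
$\psi,\psi'$ are restricted to those pieces. By complementary minors and
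(\ref{src}), each factor equals $\lim_nZ(g^{2l-1},h^{2n})$, where $g$ is
the outer and $h$ the inner limiting half-chain. By Lemma 2 this tends to
$Z_\infty$ as $l\to\infty$.

{\em The block that starts at site $1$.} Now the masses are $e^s$ and the
springs are $e^{-s}$. End the chain at the sites of the correct parity in
(i). We first show that
\begin{equation}
D(a,b)\,D(2,2N-1)\ge D(2,b)\,D(a,2N-1).
\label{super}
\end{equation}
All $[A]$ are nonnegative (compare Ref.~\cite{GP}). Indeed, put
$P=i\gamma_j\gamma_{j+1}$. If $A$ contains exactly one of $j,j+1$, the map
$\rho\mapsto e^{\theta P}\rho\,e^{\theta P}$ fixes $\gamma_A$. Otherwise it
sends $\gamma_A$ to
$\cosh2\theta\,\gamma_A+\sinh2\theta\,\gamma_{A\triangle\{j,j+1\}}$. By
Trotter's formula the Gibbs operator is thus a nonnegative combination of
the trace-orthogonal operators $\gamma_A$.

For $x_1<x_2<A<x_3<x_4$, the Pfaffians $[A]$ obey Tanner's
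identity~\cite{Kn}
\[
[A][Ax_1x_2x_3x_4]=[Ax_1x_2][Ax_3x_4]-[Ax_1x_3][Ax_2x_4]
+[Ax_1x_4][Ax_2x_3].
\]
Take $A$ to be a block and the $x_i$ to be its four nearest outer sites.
The middle term vanishes, because $x_1$ and $x_3$ lie on one sublattice.
Hence $D(a,b)D(a-2,b+2)\ge D(a-2,b)D(a,b+2)$. Multiplying these
inequalities over a rectangle of endpoints gives (\ref{super}).

Next we bound $D(2,b)$. Let $I$ be the set of masses $x\le b$ and $R$ the
set of the other masses. Put $G=L^{-1/2}$, $\varphi_x=\sqrt{w_x/w_1}$, and
$\pi_b=t_2t_4\cdots t_{b-1}$. The springs in $[2,b]$ touch only $I$. The
signed maximal minors of these rows of $B$ form the vector
$\pm\pi_b\varphi_I$. Therefore
\[
D(2,b)=\pi_b\det G_I\,\bigl|(G_I^{-1}\varphi_I)_1\bigr| .
\]
By the resolvent integral, $S=L^{1/2}$ has nonpositive off-diagonal
entries, so $G$ and $S_R^{-1}$ have nonnegative entries. Since
$L\varphi\ge0$, also $S\varphi=GL\varphi\ge0$. The Schur complement formula
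now gives
\[
G_I^{-1}\varphi_I=(S\varphi)_I-S_{IR}S_R^{-1}(S\varphi)_R\ge(S\varphi)_I ,
\]
with equality for $b=2N-1$.

Let $\mathcal P_+$ be the sum of the spring weights to the right of $b$.
Jacobi's identity gives $\det G_I=\det S_R/\det S$. The Cauchy--Binet
formula gives $\det L_R=(\pi_{2N-1}/\pi_b)^2\mathcal P_+/w_{2N}$. So
\begin{equation}
\frac{D(2,b)}{D(2,2N-1)}\ge Z_b^*\left(\frac{\mathcal P_+}{w_{2N}}\right)^{1/2},
\qquad Z_b^*=\frac{\det(L^{1/2})_R}{\det(L_R)^{1/2}} .
\label{half}
\end{equation}
Reflection gives the analogous bound $Z_a^*(\mathcal M_-/w_1)^{1/2}$ for
$D(a,2N-1)/D(2,2N-1)$, where $\mathcal M_-$ is the total mass to the left
of $a$.

Let $\varepsilon_1\le\varepsilon_2\le\dots$ now denote the singular values
of $B$. The corner entry of the resolvent of $\mathcal H$ gives
\[
D(2,2N-1)=|U_{2N,1}|=\sqrt{w_1w_{2N}}\;\frac2\pi\int_0^\infty
\prod_k(1+\omega^2/\varepsilon_k^2)^{-1}d\omega .
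\]
Let $\mathcal M,\mathcal P$ be the total mass and the total spring weight.
The entries of $B^{-1}$ show that
$\mathcal M_-\mathcal P_+\le\varepsilon_1^{-2}\le\sum_k\varepsilon_k^{-2}
\le\mathcal{MP}$. By (i) and (ii), $\mathcal M_-/\mathcal M\to1$ and
$\mathcal P_+/\mathcal P\to1$. So the lowest mode dominates the integral,
and
\[
D(2,2N-1)=(1+o(1))\left(\frac{w_1w_{2N}}{\mathcal M_-\mathcal P_+}\right)^{1/2}.
\]
With (\ref{super}) and (\ref{half}) this yields
$D(a,b)\ge(1-o(1))Z_a^*Z_b^*$.

It remains to compare $Z_b^*$ with $Z_\infty$. For a mass $x\ge b$, let
$u_x$ be the sum of the spring weights to its right, divided by
$\mathcal P_+$. Substitute $f_x=u_x\tilde f_x$ for these masses in
(\ref{form}). The chain to the right of $b$ becomes an even half-chain
$\tilde h$ with masses $w_xu_x^2$ and springs $w_y/(u_{y-1}u_{y+1})$, and
an extra term $f_b^2/\mathcal P_+$ appears. Dropping that term lowers
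$L^{1/2}$ and leaves $L_R$ unchanged. By (\ref{ratio}),
$Z_b^*\ge Z(g,\tilde h)$, where $g$ is the half-chain from $b$ to the left
end.

Normalize the weights at site $r$. Then $\mathcal P_+\to\infty$, so
$u_x\to1$ at each fixed distance from $b$, while $u_x\le1$ everywhere. By
(ii), Lemma 2 applies and gives $Z(g,\tilde h)\to Z_\infty$. The same
argument treats $Z_a^*$. Replacing $s$ by $-s$ only exchanges the roles of
the two blocks. $\square$

We turn to the disorder average. Put $n=\lfloor r/4\rfloor$. For each of
the cuts $(-1,0)$ and $(0,1)$, take the infimum of $Z$ over even
half-chains whose inner member has at most $2n$ sites. Let $W$ be the
product of the two infima, and define $W'$ in the same way at site $r$.
Then $W$ and $W'$ are independent with the same law, and
\begin{equation}
C_r\le WW' .
\label{WW}
\end{equation}
We continue the two inner arms beyond step $n$ with independent fictitious
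couplings, so that there are four independent infinite arms.

The sums in (\ref{gain}) are sums of $e^{s}$ or $e^{-s}$. Take initial
pieces of the two arms of a site, each with at most $\ell$ sites and with
$|\ln t|\le\Lambda$. Suppose that both the maximum and the minimum of $s$
on one piece exceed those on the other by $d$. Then (\ref{gain}) shows that
for one of the two cuts
\begin{equation}
Z\le 2\ell^{1/2}e^{-d/2+O(\Lambda)} .
\label{higher}
\end{equation}

Let $\mathcal A^\pm$ be the event that the Brownian motions of both arms of
site $0$ reach $\pm\eta\sqrt r$ before $\mp\beta$.

{\em Lemma 4.} For every $q>0$ we have $\E W^q=O(1/r)$, and
\[
\limsup_{r\to\infty}\,r\,\E\bigl[W^q;\,(\mathcal A^+\cup\mathcal A^-)^c\bigr]
\longrightarrow0\qquad\mbox{as }\beta\to\infty,\ \eta\to0 .
\]

{\em Proof.} Let $V,V'$ drive the inner and the outer arm. Let $T(u)$ be
the time at which the range of $V$ reaches $u$, and let $z(u)$ be the sum
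of its maximum and minimum at that time. Define $z'$ from $V'$ in the same
way. The function $z$ has slope $\pm1$. By gambler's ruin, the slope is
unchanged between $u$ and $u'$ with probability $u/u'$, independently of
the past. Its reversals thus form a Poisson process of intensity $du/u$.

Call $2^k\le u\le2^{k+1}$ {\em stage} $k$, for $k\ge0$. The stage is
{\em matched} if $|z-z'|\le2^{k/2}$ throughout. Every reversal switches the
slope of $z-z'$ between $0$ and $\pm2$. A matched stage therefore contains
no reversal, or it contains one within $2^{k/2+1}$ of another reversal or
of an end of the stage. Given the earlier stages, these alternatives have
probabilities $1/4$ and $O(2^{-k/2})$.

The stage is {\em exceptional} if, by its end, either arm has begun more
than $8^k$ steps or has drawn a coupling with $|\ln t|>2^{k/4}$. This has
probability $O(2^{-pk})$ for every $p$. Suppose that stage $k$ is neither
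matched nor exceptional and that $T(2^{k+1})<\tau_n$. Apply (\ref{higher})
at a value of $u$ where $|z-z'|>2^{k/2}$. The two ranges are equal there,
so $d\ge2^{k/2}/2-O(2^{k/4})$ and $W\le{\rm const}\cdot\exp(-2^{k/2}/5)$.

Except with probability $O(r^{-2})$ we have $\tau_n>vr$. Let $k$ be the
first stage that $V$ has not finished at time $vr$. Let $j<k$ be the last
stage that is unmatched or exceptional, with $j=-1$ if there is none. The
previous paragraph gives $W^q\le G_j$, where $G_j$ is determined at the end
of stage $j$ and $\E G_j^2=O(2^{-6j})$. Use the bound
\[
{\bf1}\{T(2^{k+1})>vr\}\le\exp\bigl[c\,(T(2^{k+1})-vr)/4^k\bigr]
\]
with a small constant $c>0$.

The duration $T_i$ of stage $i$ is at most the exit time of $V$ from an
interval of length $2^{i+2}$. Given the past, therefore,
$\E e^{cT_i/4^i}\le2$, and convexity gives $\E e^{cT_i/4^k}\le1+4^{i-k}$
for $i\le k$. Each matched stage $j<i<k$ thus contributes a conditional
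factor of at most $\frac14+O(2^{-i/2})+4^{i-k}$. The product of these
factors is $O(4^{j-k})$. The stages up to $j$ contribute $O(2^{-3j})$ by
the Cauchy--Schwarz inequality. Altogether,
\begin{equation}
\E W^q\le O(r^{-2})+{\rm const}\sum_{-1\le j<k}2^{-3j}\,4^{j-k}\,
e^{-cvr/4^k}=O(1/r).
\label{sum}
\end{equation}

Now fix a large $k_0$. The terms with $j\ge k_0$ contribute
$O(2^{-k_0}/r)$. Those with $2^k\le2^{k_0}+\eta\sqrt r$ contribute an
arbitrarily small multiple of $1/r$ for small $\eta$ and large $r$. A
reversal in a matched stage $i\ge k_0$ replaces one factor by
$O(2^{-i/4})$, again by Cauchy--Schwarz. Such configurations contribute
$O(2^{-k_0/4}/r)$.

In the remaining case the stages $k_0,\dots,k-1$ are matched and contain no
reversal. Both arms then advance in the same direction, by more than
$\eta\sqrt r$. So $\mathcal A^+$ or $\mathcal A^-$ occurs if
$\beta>2^{k_0}$. $\square$

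{\em Proof of the theorem.} We may assume $\Phi\ge0$. Fix $\beta,\eta$.
Condition on $\mathcal A^\epsilon$ at site $0$ and on the analogous event
$\mathcal A^{\epsilon'}$ at site $r$, whose potentials (\ref{pot}) are
measured outward from $r$. The probability of the condition is asymptotic
to $(\beta/\eta)^4r^{-2}$. By (\ref{WW}) and Lemma 4, the configurations
outside these four conditions contribute a negligible amount to
$r^2\E\Phi(C_r)$ as $\beta\to\infty$ and $\eta\to0$.

Call a site a {\em valley} if $s$ rises on both sides of it, and a
{\em peak} if $s$ falls. Site $0$ is a valley for $\epsilon=+$. The arms of
site $r$ have potentials $(-1)^r(s_{r\pm y}-s_r)$. So one site is a valley
and the other a peak exactly for the pairs $(\epsilon,\epsilon')$ in
(\ref{thm}).

Under the conditioning, each $\beta\pm V$ is a Bessel process until it
reaches $\beta+\eta\sqrt r$, and a Brownian motion afterwards. The
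couplings near $0$ and $r$ therefore converge in law to independent arms
with laws $Q_\beta^\pm$.

Under $Q_\beta^\pm$ the sum $\sum_ye^{\mp s_y}$ converges almost surely. To
see this, note that the Bessel process eventually exceeds
$\tau^{1/3}$~\cite{DE}, and that $|\ln t_j|\le j^{1/4}$ eventually. Also
$\tau_j\ge vj$ eventually, since
$Q_\beta^\pm(\tau_j<vj)\le\E[1+|V(\tau_j)|/\beta;\,\tau_j<vj]$ is summable.
For the outer arms read $v'$ in place of $v$.

Over any $O(r)$ steps we have $|\tau_j-8vj|\le r^{3/4}$ and
$|\ln t|\le r^{1/8}$, except with unconditional probability $O(r^{-3})$.
These bounds thus also hold with conditional probability tending to one.
Consequently the potentials, divided by $\sqrt r$, converge to four
independent copies of $\pm\zeta$. Here $\zeta$ is a Bessel process from $0$
until it reaches $\eta$, and a Brownian motion afterwards. By the Markov
property these limits are independent of the limiting local couplings. The
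two inner copies each run for a time $\Theta/2$, where $\Theta=4v$. They
join to form the rescaled potential $\bar s$ on $[0,\Theta]$.

By the extended continuous mapping theorem, it suffices to find the limit
of $C_r$ along convergent configurations. Say that $0$ is a valley. Let $h$
be the maximum of $\bar s$ before its first return to zero, or on all of
$[0,\Theta]$ if it does not return. Let $h'$ be the corresponding maximum
of the outer path. Almost surely $h\ne h'$, and each path changes sign
immediately after a return.

Suppose that $h'<h$, or that $h<h'$ and $\bar s$ returns to zero. Follow
the path with the smaller maximum until just after its return, and the
other path until just above that maximum. Then (\ref{higher}) applies with
$d$ of order $\sqrt r$, and $C_r\to0$. The same argument applies at site
$r$. Two valleys or two peaks could escape both conclusions only if
$\bar s(\Theta)=0$, which has probability zero.

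For a valley and a peak, what remains is the following event $\mathcal S$.
The path $\bar s$ has its two extreme values at the ends of $[0,\Theta]$,
and both outer copies of $\zeta$ reach the height
$\bar\Gamma=|\bar s(\Theta)|$ before returning to zero. This is the singlet
condition of the RSRG~\cite{F94,IJR}, known in probability theory as a
slope between consecutive extrema~\cite{NP}.

On $\mathcal S$ the hypotheses of Lemma 3 hold almost surely. Choose
$x_\pm$ just after the outer paths pass the height $\bar\Gamma$; this gives
(i). In (ii), the Bessel portions contribute tails of convergent series,
and the remaining $O(r)$ terms are exponentially small in $\sqrt r$. Hence
$C_r\to MM'{\bf1}_{\mathcal S}$. The contribution of
$(\epsilon,\epsilon')$ to $r^2\E\Phi(C_r)$ therefore tends to
\begin{equation}
\eta^{-4}\,{\rm Prob}(\mathcal S)\;\beta^4\int\Phi(MM')\,dQ_\beta^{\otimes4}.
\label{fixed}
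\end{equation}

Let $\mathsf n$ be It\^o's measure of positive excursions, normalized by
$\mathsf n(\sup>x)=1/x$. Up to its return to zero, $\zeta$ has law
$\eta\,\mathsf n(\,\cdot\,;\sup>\eta)$~\cite{RY}. As $\eta\to0$, the
factor $\eta^{-4}{\rm Prob}(\mathcal S)$ thus increases to
$\mathsf n^{\otimes4}(\mathcal S)$. Each outer arm contributes
$1/\bar\Gamma$. An inner arm that stays below $\bar\Gamma$ and is at $x$ at
time $\Theta/2$ has density
\[
\frac2{\bar\Gamma}\sum_{k\ge1}\frac{k\pi}{\bar\Gamma}
\sin\frac{k\pi x}{\bar\Gamma}\;e^{-k^2\pi^2\Theta/4\bar\Gamma^2}.
\]
The other inner arm must be at $\bar\Gamma-x$. Integrating over $x$ and
$\bar\Gamma$ gives
\[
\mathsf n^{\otimes4}(\mathcal S)
=\int_0^\infty\frac{2\pi^2d\bar\Gamma}{\bar\Gamma^5}\sum_{k\ge1}
(-1)^{k+1}k^2e^{-k^2\pi^2\Theta/2\bar\Gamma^2}
=\frac4{\pi^2\Theta^2}\sum_{k\ge1}\frac{(-1)^{k+1}}{k^2}=\frac1{3(4v)^2}.
\]
Monotone convergence in $\beta$ now turns (\ref{fixed}) into (\ref{thm}).
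The limit is finite by (\ref{WW}) and Lemma 4, so $A_\pm<\infty$. Finally,
$A_\pm>0$ because under $\Q_\pm$ the weights on one sublattice are
summable. $\square$

We can now treat the Gaussian model (\ref{H}). Rotating all spins to the
right of bond $i$ by $\pi$ about the $z$ axis reverses the sign of
$\lambda_i$. With $t_i=|\lambda_i|$ this gives
\begin{equation}
\langle S_0^xS_r^x\rangle=\frac14\,C_r\prod_{i=0}^{r-1}(-{\rm sgn}\,\lambda_i).
\label{sign}
\end{equation}
Let $p$ be the Gaussian density. Averaging over the signs assigns the
weight $p(t)-p(-t)$ to each bond between $0$ and $r$. The integral of this
weight over $t>0$ is $e^{-1/\xi}$. Hence
$\E\langle S_0^xS_r^x\rangle=\frac14(-1)^re^{-r/\xi}\,\E C_r$, where the
last average is taken with
\[
\nu(dt)=e^{1/\xi}[p(t)-p(-t)]\,dt,\qquad \nu'(dt)=[p(t)+p(-t)]\,dt .
\]
Both laws satisfy the hypotheses of the theorem, which proves
(\ref{main}). If both are taken equal to $\nu'$, the theorem gives the pure
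$r^{-2}$ asymptotics of $\E|\langle S_0^xS_r^x\rangle|$.

For $\Delta\ne0$ our result is only an upper bound. The rotations leave the
longitudinal coupling unchanged, so (\ref{sign}) still holds with some
$|C_r|\le1$ that depends only on the $|\lambda_i|$. On an open chain, at
any temperature and any $\Delta$,
\[
|\E\langle S_0^xS_r^x\rangle|\le\tfrac14e^{-r/\xi}.
\]
On a ring of $N$ sites, $C_r$ also depends on the product of all the signs,
which adds $\frac14e^{-(N-r)/\xi}$ to the bound. We have not proved a
matching lower bound for the interacting chain.

These results settle the question raised in Ref.~\cite{RSSM}: the threshold
for exponential decay is $\sigma=0$. Equation (\ref{main}) gives
$\xi\approx80$, $21.5$, and $2.6$ at $\sigma=0.4$, $0.5$, and $1$. The
apparent threshold thus lies where $\xi$ falls to the largest distance in
those data, $r=20$. At $\Delta=0$ there is no conflict with the RSRG, whose
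power law multiplies the exponential. The theorem also excludes logarithmic
corrections to that power law for every moment of $C_r$, and it implies
$c_o-c_e=(A_+-A_-)^2\ge0$.

Two problems remain open. One is the evaluation of the integrals (\ref{A})
in closed form for particular laws. The other is the extension of Lemma 3
to $0<\Delta\le1$, where the determinant (\ref{K}) is not available.

\end{document}
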